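\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Lt}{\otimes^{\mathbf L}}

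\title{Universality and Undecidability in Green Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Let $G$ be a finite group, of $p$-rank at least $2$ if $p$ is odd and at least $3$ if $p=2$. We prove that the Green algebra of $G$ in characteristic $p$ contains that of every finite-dimensional restricted Lie algebra, with algebraic modules corresponding to algebraic modules. After one element is inverted, it also contains the Green algebra of every finite group. We deduce that no algorithm can decide whether the tensor powers of two given modules for $G$ have fixed-point spaces of the same dimensions.

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p$, and let $G$ be a finite group. The \emph{Green algebra} $A(G)$ is the $\Q$-algebra with basis the finite-dimensional indecomposable $KG$-modules and with operations given by $\oplus$ and $\otimes$. A module is \emph{algebraic} \cite{alperin} if it is an algebraic element of $A(G)$. If the Sylow $p$-subgroups are cyclic then $A(G)$ is finite-dimensional. For other groups, various complications are known. There can be nilpotent elements \cite{zemanek,bc}, non-periodic modules are seldom algebraic \cite{craven}, and Meng \cite{meng} has shown that the dimensions of the non-projective parts of tensor powers need not satisfy the linear recurrence conjectured in \cite{bs}. Periodic modules have been expected to behave better: Craven \cite{craven} conjectured that for $C_p\times C_p$ they are all algebraic.

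Most of these groups have wild representation type. However, the functors used to prove this take no account of tensor products, and so they do not tell us how complicated $A(G)$ is. In this article we prove a multiplicative form of wildness, under the hypothesis
\begin{equation}\tag{$*$}
\text{$G$ has $p$-rank at least $2$ if $p$ is odd, and at least $3$ if $p=2$.}
\end{equation}
For odd $p$ this says exactly that the Sylow $p$-subgroups are not cyclic. We write $A(\g)$ for the Green algebra of restricted modules for a restricted Lie algebra $\g$, and $\fix$ for the linear function on a Green algebra that sends a module to the dimension of its space of invariants.

\begin{thma}\label{A}
Suppose that $G$ satisfies $(*)$, and let $\g$ be a finite-dimensional restricted Lie algebra over $K$. There are an additive assignment $V\mapsto F(V)$ of periodic $KG$-modules to restricted $\g$-modules, an idempotent $e\in A(G)$ and an integer $c>0$ with the following properties.
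\begin{enumerate}
\item[(i)] The map $V\mapsto eF(V)/c$ extends to an injective algebra homomorphism $\phi:A(\g)\to eA(G)$.
\item[(ii)] The module $F(V)$ is algebraic if and only if $V$ is.
\item[(iii)] There is $\tau\in A(G)$ such that $\fix(\tau\phi(x))=\fix(x)$ for all $x\in A(\g)$.
\end{enumerate}
\end{thma}

(We ignore projective summands when calling a module periodic.) Any tuple of square matrices gives a restricted module for the restricted Lie algebra that it generates. Thus the decomposition problem for arbitrary tuples of matrices, multiplied by the rule $U\otimes1+1\otimes U'$, is already present among the periodic modules for $C_3\times C_3$ when $p=3$. In particular, by (ii), periodic modules for $C_p\times C_p$ are not all algebraic when $p$ is odd. Recognizing the algebraic ones is at least as hard as recognizing the algebraic modules for an arbitrary $\g$.

The next theorem does the same for groups, at the cost of inverting one element. Here $A(\Gamma)$ is formed from the finite-dimensional $K\Gamma$-modules.

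\begin{thma}\label{B}
Suppose that $G$ satisfies $(*)$, and let $\Gamma$ be any finitely generated group. Then $A(G)$ has a non-unital subalgebra isomorphic to the ideal $zA(\Gamma)[z]$ of the polynomial ring $A(\Gamma)[z]$. Consequently $A(\Gamma)$ is isomorphic to a subalgebra of $A(G)[y^{-1}]$ for some $y\in A(G)$.
\end{thma}

If $M$ is algebraic then the numbers $\dim(M^{\otimes n})^G$ satisfy a linear recurrence, which can be found by decomposing tensor powers. Two such sequences can therefore be compared in finite time. For general modules this is impossible, even when the group is fixed.

\begin{thma}\label{C}
Let $K=\overline{\F}_p$, and fix a group $G$ satisfying $(*)$. There is no algorithm which, given $KG$-modules $M$ and $N$ by matrices, decides whether
\[\dim (M^{\otimes n})^G=\dim (N^{\otimes n})^G\quad\text{for all }n\geq1.\]
\end{thma}

For odd primes we obtain a dichotomy.

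\begin{cora}\label{D}
Let $p$ be odd and $K=\overline{\F}_p$. For a finite group $G$ the following are equivalent: its Sylow $p$-subgroups are not cyclic; $A(G)$ contains a copy of $A(\g)$ for every finite-dimensional restricted Lie algebra $\g$; the problem in Theorem \ref{C} is undecidable for $G$.
\end{cora}

We do not treat wild groups of $2$-rank $2$ in characteristic $2$, such as $C_4\times C_2$. Nor do we determine whether algebraicity itself is decidable.

The proof deforms a trivial module over an Artinian ring, using the action of $\g$ as the first-order term, and then replaces the parameters of the ring by cohomology classes. The second step uses a variant of the Bernstein--Gelfand--Gelfand correspondence (see \cite{bik}) that respects the tensor product of group representations. The closest earlier result that we know is that of Carlson and Iyengar \cite{ci}: the action on cohomology of the subalgebra generated by Bocksteins is the same for the group and Lie coproducts.

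Section \ref{prelim} sets up a notion of embedding for Green algebras. Section \ref{sheaves} constructs the functor just mentioned, and Section \ref{deform} applies it to groups of ranks $3$ and $2$. Theorems \ref{A} and \ref{B} are proved in Section \ref{general}, and Theorem \ref{C} and Corollary \ref{D} in Section \ref{machines}.

\section{Preliminaries}\label{prelim}

In this section $B$ and $B'$ are finite-dimensional cocommutative Hopf algebras over $K$, and modules are finite-dimensional. We identify a module with its class in the Green algebra $A(B)$, so that $\fix(N^*M)=\dim\Hom_B(N,M)$. We write $u(\g)$ for the restricted enveloping algebra of $\g$, and $\fa_r$ for the $r$-dimensional abelian Lie algebra with zero $p$-map.

A functor from $B$-modules to vector spaces is \emph{finitely presented} if it is the cokernel of the map $\Hom_B(N',-)\to\Hom_B(N,-)$ induced by some $f:N\to N'$. These functors are closed under finite direct sums, kernels, cokernels and images \cite{coherent}. They include the forgetful functor and the Tate cohomology functors $\hat H^j(B,-\otimes N)$.

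\begin{lem}\label{aus}
\begin{enumerate}
\item[(i)] If $x\in A(B)$ and $\fix(yx)=0$ for all $y\in A(B)$, then $x=0$.
\item[(ii)] If $\Phi$ is finitely presented, there is $\tau\in A(B)$ with $\dim\Phi(M)=\fix(\tau M)$ for all $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Auslander's theorem that $M$ is determined by the numbers $\dim\Hom_B(N,M)$; see \cite{bongartz}. For (ii), take $\tau=N^*-N'^*+(\operatorname{coker}f)^*$.
\end{proof}

\begin{defn}
An \emph{embedding} of $B$ in $B'$ consists of an additive assignment $F$ of $B'$-modules to $B$-modules, an idempotent $e\in A(B')$ and an integer $c>0$, such that the linear map $\phi(x)=eF(x)/c$ satisfies the following conditions.
\begin{enumerate}
\item[(E1)] The map $\phi$ is multiplicative, and $\phi(1)=e$.
\item[(E2)] The element $(1-e)F(x)$ is algebraic for every $x\in A(B)$.
\item[(E3)] There is $\tau\in A(B')$ with $\fix(\tau\phi(x))=\fix(x)$ for every $x\in A(B)$.
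\end{enumerate}
\end{defn}

\begin{lem}\label{compose}
For any embedding, $\phi$ is injective, and $F(V)$ is algebraic if and only if $V$ is. A composite of embeddings is an embedding.
\end{lem}
\begin{proof}
If $\phi(x)=0$ then $\fix(yx)=\fix(\tau\phi(y)\phi(x))=0$ for all $y$, so $x=0$. Algebraic elements form a subalgebra, and $F(V)-c\phi(V)$ is algebraic; this gives the second claim.

Given a further embedding $(F',e',c')$, put $e''=\phi'(e)$. Then $e''F'F(x)=cc'\phi'\phi(x)$, and
\[(1-e'')F'F(x)=(1-e')F'(F(x))+c'\phi'\bigl((1-e)F(x)\bigr)\]
is algebraic. Condition (E3) holds with the element $\tau'\phi'(\tau)$.
\end{proof}

If $\Lambda$ is a local Hopf algebra of finite dimension, put $e_0=1-[\Lambda]/\dim\Lambda\in A(\Lambda)$. This is an idempotent of dimension zero, and $e_0A(\Lambda)$ is the Green algebra of the stable module category.

\begin{lem}\label{stable}
Let $F$ be an additive assignment of $\Lambda$-modules to $B$-modules. Suppose that there are integers $c,m>0$, and a finitely presented functor $\Phi$ vanishing on projective modules, such that
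\[F(V)\otimes F(W)\cong F(V\otimes W)^{\oplus c}\ \text{ stably},\qquad \dim\Phi(F(V))=m\fix(V)\]
for all $V$ and $W$. Then $F$ is an embedding, with $\phi(x)=e_0F(x)/c$.
\end{lem}
\begin{proof}
The map $\phi$ is multiplicative, and $e=\phi(1)$ satisfies $eF(x)=e_0F(x)$. Hence $(1-e)F(x)$ is a multiple of $[\Lambda]$, which is algebraic. For (E3), apply Lemma \ref{aus}(ii) to $\Phi$ and rescale.
\end{proof}

\section{Sheaves and Tensor Products}\label{sheaves}

Fix $\varepsilon\in\{0,1\}$, and let
\[\Lambda=K[a_0,\dots,a_{r-1}]/(a_0^p,\dots,a_{r-1}^p),\qquad \Delta(a_i)=a_i\otimes1+1\otimes a_i+\varepsilon\, a_i\otimes a_i.\]
If $\varepsilon=0$ this is $u(\fa_r)$. If $\varepsilon=1$ it is $KE$, where $E$ is elementary abelian with generators $g_i=1+a_i$. The ring $H^*(\Lambda,K)$ is free over a polynomial subring $S=K[x_0,\dots,x_{r-1}]$, with $\deg x_i=2$. A basis is given by the square-free monomials in the degree $1$ classes $u_i$ dual to the $a_i$. We have $u_i^2=0$ if $p$ is odd, and $u_i^2=x_i$ if $p=2$.

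\begin{lem}\label{mu}
There is a minimal injective resolution $I$ of the $\Lambda$-module $K$ on which $S$ acts freely by chain maps, inducing its usual action on cohomology, together with a $\Lambda$-linear and $S$-bilinear quasi-isomorphism $\mu:I\otimes_K I\to I$.
\end{lem}
\begin{proof}
By taking tensor products we may assume that $r=1$. Let $P$ be the free resolution with basis $b_0,b_1,\dots$, where $db_j=ab_{j-1}$ for $j$ odd and $db_j=a^{p-1}b_{j-1}$ for $j$ even. Let $I$ be its dual, with $x$ dual to the shift $b_j\mapsto b_{j-2}$.

We use the diagonal map of \cite[XII.7]{ce}, written so as to cover both coproducts. In $K[a',a'']$ put
\[g=1+\varepsilon a'',\qquad \sigma=a'g+a'',\qquad w=(\sigma^{p-1}-a''^{\,p-1})/a'.\]
Map $a'$ and $a''$ to $a\otimes1$ and $1\otimes a$, so that $\sigma$ maps to $\Delta(a)$. Define $P\to P\otimes P$ by $b_n\mapsto\sum_{i+j=n}\gamma_{ij}\,b_i\otimes b_j$. Here $\gamma_{ij}=1$ if $i$ is even, $\gamma_{ij}=g$ if $i$ is odd and $j$ is even, and $\gamma_{ij}=w$ if both are odd. This is a chain map provided that, in $\Lambda\otimes\Lambda$,
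\begin{align*}
a'g+a''&=\sigma,& a'w+a''^{\,p-1}&=\sigma^{p-1},\\
a'^{\,p-1}-a''w&=\sigma^{p-1}g,& a'^{\,p-1}-a''^{\,p-1}g&=\sigma w.
\end{align*}
The first two equations are definitions. The other two hold in $K[a',a'']$ with $a'^{\,p-1}g^p$ in place of $a'^{\,p-1}$: multiply by $a'$ and use $\sigma^p=a'^{\,p}g^p+a''^{\,p}$. This suffices, since $g^p=1$ in $\Lambda\otimes\Lambda$.

The chain map lifts the identity of $K$, so its dual $\mu$ is a quasi-isomorphism. As $\gamma_{ij}$ depends only on the parities of $i$ and $j$, the map $\mu$ is $S$-bilinear.
\end{proof}

Let $\PP=\operatorname{Proj}S$, with $\cO(1)$ the usual twisting sheaf. Let $\mathcal D$ be the bounded derived category of coherent sheaves on $\PP$ with an $\cO$-linear action of $\Lambda$. On tensor products $\Lambda$ always acts through $\Delta$.

\begin{prop}\label{psi}
There is an exact functor $\Psi$ from $\mathcal D$ to the stable category of $\Lambda$-modules with the following properties.
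\begin{enumerate}
\item[(i)] $\Psi(X)\otimes\Psi(Y)\cong\Psi(X\Lt Y)$, naturally in $X$ and $Y$.
\item[(ii)] $\Psi(N\otimes\cO(j))\cong\Omega^{-2j}N$, naturally in the bounded complex $N$ of $\Lambda$-modules. The map $x_i:\cO\to\cO(1)$ is sent to the cohomology class $x_i$.
\item[(iii)] If $X$ is the sheaf of a graded $S$-module $M$ with trivial $\Lambda$-action, then in large degrees $H^*(\Lambda,\Psi X)\cong M\otimes_SH^*(\Lambda,K)$, naturally in $M$ and as modules for $H^*(\Lambda,K)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a finitely generated $S\otimes\Lambda$-module $M$, graded in even degrees, set $\Psi(M)=M\otimes_SI$. Extend this to bounded complexes by taking total complexes. This functor is exact, and its values are bounded-below complexes of finitely generated free $\Lambda$-modules. For a $\Lambda$-module $N$ we have $\Psi(N\otimes S)=N\otimes I\simeq N$.

By the syzygy theorem, every bounded complex has a bounded resolution by $S\otimes\Lambda$-modules that are free of finite rank over $S$. Each such module is filtered by degree shifts of modules $N\otimes S$. Hence $\Psi$ takes values in $D^b(\Lambda)$. For complexes $M$ and $M'$ of $S$-free modules, the bilinearity of $\mu$ gives a natural chain map
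\[(M\otimes_SI)\otimes_K(M'\otimes_SI)\longrightarrow(M\otimes_SM')\otimes_SI.\]
It is a quasi-isomorphism when $M=N\otimes S$ and $M'=N'\otimes S$, and hence in general, by the filtrations.

If $M$ is finite-dimensional then $\Psi(M)$ is a perfect complex. The stable category is the quotient of $D^b(\Lambda)$ by the perfect complexes \cite{rickard}, and $\mathcal D$ is the quotient of the bounded derived category of graded modules by the complexes with finite-dimensional cohomology. So $\Psi$ descends, and (i) and (ii) hold. In (iii) we have $(M\otimes_SI)^\Lambda=M\otimes_SI^\Lambda$, and $I^\Lambda=H^*(\Lambda,K)$ has zero differential. The identification respects the module structure, because each element of $M$ defines a $\Lambda$-linear chain map from a shift of $I$ to $M\otimes_SI$.
\end{proof}

Now fix a point $\alpha=(1:\alpha_1:\dots:\alpha_{r-1})$ of $\PP$. Let $R=K[t_1,\dots,t_{r-1}]$, where $t_i=x_i/x_0-\alpha_i$. Put $\fm=(t_1,\dots,t_{r-1})$ and $\kappa=R/\fm$, and write $R\Lambda$ for $R\otimes\Lambda$. Call a bounded complex of finitely generated $R\Lambda$-modules \emph{local} if its cohomology is killed by a power of $\fm$. We regard local complexes as the objects of $\mathcal D$ supported at $\alpha$; their tensor product is $\Lt_R$.

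Let $X$ be local. Multiplication by $x_0$ gives $X\cong X\otimes\cO(1)$, so $\Omega^2\Psi X\cong\Psi X$. Moreover $X$ is built from shifts of $\kappa$. The Koszul resolution shows that $\Psi\kappa$ is the tensor product of the cones of the classes $x_i-\alpha_ix_0$. Hence the projective support variety of $\Psi X$ is contained in $\{\alpha\}$. (For support varieties see \cite[Chapter 5]{benson}.)

Put $H(X)=\hat H^0(\Lambda,\Psi X)\oplus\hat H^1(\Lambda,\Psi X)$. Identifying degrees by means of $x_0$ makes this a $\mathbb Z/2$-graded module over $\mathcal H=H^*(\Lambda,K)/(x_0-1)$, which is a free $R$-module of rank $2^r$. By (iii),
\begin{equation}\label{triv}
H(Y)=Y\otimes_R\mathcal H\quad\text{if $Y$ is a local module with trivial $\Lambda$-action.}
\end{equation}
By (i) and (ii), tensoring $X$ with a class in $H^*(\Lambda,K)$ induces multiplication by that class on $H(X)$, up to a sign depending only on degrees. These signs will play no role.

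\section{Square-Zero Deformations}\label{deform}

Let $\g$ be generated as a restricted Lie algebra by finitely many elements $U_i$. Choose a quotient $D$ of $R$ by an $\fm$-primary ideal, elements $m_i\in\fm$ with $m_im_{i'}=0$ in $D$ for all $i$ and $i'$, and indices $j(i)\in\{0,\dots,r-1\}$. For a restricted $\g$-module $V$, let
\[X_V=V\otimes D,\qquad\text{with $a_j$ acting as }\sum_{i:\,j(i)=j}U_i\otimes m_i.\]
The product of any two of these operators is zero. Hence $X_V$ is a $D\Lambda$-module and, for either value of $\varepsilon$,
\begin{equation}\label{mult}
X_V\otimes_DX_W\cong X_{V\otimes W}.
\end{equation}
The reduction $X_V\otimes_D\kappa=V\otimes\kappa$ has trivial action. The action of $\g$ is visible in the obstruction to lifting from it. Let $\bar D=D/\sum_i\fm m_iD$, with trivial action, and let $\iota_i:\kappa\to\bar D$ send $1$ to $m_i$.

\begin{lem}\label{connect}
In $D^b(R\Lambda)$, the composite of $X_V\to V\otimes\kappa$ with
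\[\sum_iU_i\otimes\iota_iu_{j(i)}:V\otimes\kappa\longrightarrow V\otimes\bar D[1]\]
is zero.
\end{lem}
\begin{proof}
The displayed map is the class of the extension $X'=(V\otimes\bar D)\oplus(V\otimes\kappa)$ in which $a_j(w,v)=\bigl(\sum_{j(i)=j}U_iv\otimes m_i,\,0\bigr)$. The two reduction maps define an $R\Lambda$-homomorphism $X_V\to X'$ lifting $X_V\to V\otimes\kappa$.
\end{proof}

The product in (\ref{mult}) is taken over $D$, whereas $\Psi$ respects the derived product over $R$. The next proposition lists what is needed to pass from one to the other.

\begin{prop}\label{criterion}
Let $Z$ be a bounded complex of $R\Lambda$-modules, free of finite rank over $R$, and let $\omega\in H^*(\Lambda,K)$ be homogeneous. Suppose that there are integers $k,l,m>0$ such that, for every $V$:
\begin{enumerate}
\item[(a)] $Z\otimes_RZ$ is isomorphic to a direct sum of $k$ shifts of $Z$;
\item[(b)] $Z\otimes_R(X_V\Lt_RY)$ is isomorphic, naturally in the $D\Lambda$-module $Y$, to a direct sum of $l$ shifts of $Z\otimes_R(X_V\otimes_DY)$;
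\item[(c)] $\omega\cdot\im\bigl(H(Z\otimes_RX_V)\to V\otimes H(Z\otimes_R\kappa)\bigr)$ has dimension $m\fix(V)$.
\end{enumerate}
Put $F_0(V)=\Psi(Z\otimes_RX_V)$, and let $F(V)$ be the projective-free module representing $F_0(V)\oplus\Omega F_0(V)$. Then $F$ satisfies the hypotheses of Lemma \ref{stable}, with $c=2kl$.
\end{prop}
\begin{proof}
By (a), (b) and (\ref{mult}), $F_0(V)\otimes F_0(W)$ is a sum of $kl$ Heller translates of $F_0(V\otimes W)$. Since $\Omega^2F_0\cong F_0$, we obtain $F(V)\otimes F(W)\cong F(V\otimes W)^{\oplus2kl}$ stably.

Give $D$ the trivial action. Let $\Phi(M)$ be the direct sum, over $j=0,1$, of the images of
\[\hat H^j(\Lambda,M\otimes\Psi D)\longrightarrow\hat H^j(\Lambda,M\otimes\Psi\kappa)\xrightarrow{\ \omega\ }\hat H^{j+\deg\omega}(\Lambda,M\otimes\Psi\kappa).\]
This functor is finitely presented and vanishes on projective modules. Applying the naturality in (b) to $D\to\kappa$, we see that $\Phi(F(V))$ is a sum of $2l$ copies of the space in (c).
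\end{proof}

In rank $3$ there are two parameters available, and we can take $Z=R$.

\begin{prop}\label{rank3}
Let $r=3$, with $p$, $\varepsilon$ and $\alpha$ arbitrary. For every finite-dimensional $\g$, the data above can be chosen to satisfy Proposition \ref{criterion}.
\end{prop}
\begin{proof}
Write $R=K[s,t]$, and let $U_1,\dots,U_n$ generate $\g$. Take
\[D=R/(s^{2n},t^{2n}),\qquad m_i=s^{n+i-1}t^{2n-i},\qquad j(i)=0,\qquad Z=R,\qquad\omega=u_0.\]
Condition (a) is trivial.

Every product $m_im_{i'}$ is divisible by both $s^{2n}$ and $t^{2n}$. So the formula defining $X_V$ also defines $R\Lambda$-modules $X'=V\otimes R/(s^{2n})$ and $X''=V\otimes R/(t^{2n})$. Let $P$ be a bounded resolution of $X'$ by $R$-free $R\Lambda$-modules. The cone of $t^{2n}$ on $P$ resolves $X_V$, and $t^{2n}$ kills $Y$. Hence
\[X_V\Lt_RY\cong(P\otimes_RY)\oplus(P\otimes_RY)[1].\]
Both $P/t^{2n}P$ and the complex $X''\xrightarrow{s^{2n}}X''$ are resolutions of $X_V$ by modules that are free over $R/(t^{2n})$. As $s^{2n}$ also kills $Y$, it follows that
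\[P\otimes_RY\cong(X_V\otimes_DY)\oplus(X_V\otimes_DY)[1].\]
These isomorphisms are natural in $Y$, so (b) holds with $l=4$.

The $m_i$ are distinct monomials of the same degree and are non-zero in $D$, so they are linearly independent in $\bar D$. By (\ref{triv}), the maps $\iota_i:H(\kappa)\to H(\bar D)$ are injective and have independent images. Suppose that a homogeneous element $y\in V\otimes H(\kappa)$ lifts to $H(X_V)$. Lemma \ref{connect} gives $U_iu_0y=0$ for all $i$, so $u_0y\in V^\g\otimes u_0H(\kappa)$. Conversely, $V^\g\otimes D$ is a submodule of $X_V$ with trivial action, so every element of $V^\g\otimes H(\kappa)$ lifts. This proves (c), with $m=\dim u_0H(\kappa)>0$.
\end{proof}

In rank $2$ there is only one parameter, and $X_V\Lt_RY$ need not split. The obstruction is a cohomology operator in the sense of Eisenbud \cite{eisenbud}. We choose $Z$ to kill it without losing sight of $V$.

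\begin{prop}\label{rank2}
Let $p$ be odd and $\Lambda=KE$ with $r=2$. Suppose that $\g$ is generated by two elements $U_0$ and $U_1$. Write $R=K[t]$, and take
\[D=R/(t^4),\qquad m_0=m_1=t^3,\qquad j(i)=i,\qquad\omega=u_0u_1.\]
Let $Z$ represent the cone of $\xi=tu_0u_1:R[-2]\to R$ in $D^b(RE)$. Then the conditions of Proposition \ref{criterion} hold.
\end{prop}
\begin{proof}
(a) We adapt a result of Carlson \cite{carlson} to the base ring $R$. Let $\nu:R\to Z$ be the canonical map. The cohomology of $Z$ is $R$ in degrees $0$ and $1$. Since $p$ is odd, the part of $Z\otimes_RZ$ fixed by the signed interchange of factors is a direct summand $Z^+$, and its cohomology is also $R$ in degrees $0$ and $1$. The composite
\[Z\xrightarrow{1\otimes\nu}Z\otimes_RZ\longrightarrow Z^+\]
is a quasi-isomorphism. So $1\otimes\nu$ is a split monomorphism, whence
\begin{equation}\label{kills}
1_Z\otimes\xi=0\qquad\text{and}\qquad Z\otimes_RZ\cong Z\oplus Z[-1].
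\end{equation}

(b) Write $X=X_V$. An element $g\in E$ acts on $X$ as $1+t^3\theta(g)$, where $\theta(g)=u_0(g)U_0+u_1(g)U_1$ is additive in $g$. Let
\[W=V\otimes K[t,t']/(t^4,t'^4),\qquad\text{with $g$ acting as }1+t'^3\theta(g),\]
and let $C$ be the complex $W\xrightarrow{t-t'}W$ in degrees $-1$ and $0$. We regard $C$ as a complex of $DE$-modules through $t$; its terms are free over $D$. The bimodule resolution of $K[t]$ shows that $X\Lt_RY\cong C\otimes_DY$, naturally in $Y$. There is an exact sequence of $DE$-modules
\[0\longrightarrow X\xrightarrow{\ \delta\ }W\xrightarrow{t-t'}W\xrightarrow{t'\mapsto t}X\longrightarrow0,\qquad\delta=t^3+t^2t'+tt'^2+t'^3.\]
Its class $\chi\in\Ext^2_{DE}(X,X)$ is the third map in a triangle $X[1]\to C\to X\to X[2]$.

We compute $\chi$ using the bar resolution, which is permissible as $X$ is $D$-free. Let $\sigma:X\to W$ be the $D$-linear inclusion of the polynomials in $t$. Then
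\[\sigma g-g\sigma=(t-t')\beta(g),\qquad\text{where }\beta(g)=(t^2+tt'+t'^2)\theta(g)\sigma,\]
and
\[g\beta(g')-\beta(gg')+\beta(g)g'=(t^2+tt'+t'^2)(t^3+t'^3)\theta(g)\theta(g')\sigma=\delta\,t^2\theta(g)\theta(g')\sigma.\]
Up to sign, $\chi$ is therefore represented by the cocycle $(g,g')\mapsto t^2\theta(g)\theta(g')$. This takes values in $t\End_D(X)$, on which $E$ acts trivially from both sides. Since $u_i^2=0$ and $u_1u_0=-u_0u_1$, we get
\[\chi=\pm u_0u_1\cdot t^2[U_0,U_1]=\pm\,\xi\otimes f,\qquad\text{where }f=t[U_0,U_1]\in\End_{DE}(X).\]
By (\ref{kills}) we have $1_Z\otimes\chi=0$. Thus $Z\otimes_RC\cong Z\otimes_R(X\oplus X[1])$ in $D^b(DE)$. Both sides are bounded complexes of $D$-free modules, so applying $-\otimes_DY$ gives (b) with $l=2$.

(c) Put $h(Y)=H(Z\otimes_RY)$, and let $L$ be the exterior algebra on $u_0$ and $u_1$. If $Y$ is a local module with trivial action, then (\ref{triv}) gives a natural exact sequence
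\[Y\otimes L\xrightarrow{t\omega}Y\otimes L\xrightarrow{\ \nu\ }h(Y)\xrightarrow{\ \partial\ }Y\otimes L\xrightarrow{t\omega}Y\otimes L.\]
Since $\xi\otimes_R\kappa=0$, we have $h(\kappa)\cong L\oplus L$ as an $L$-module, with $\nu$ the first inclusion and $\partial$ the second projection.

Let $\iota:h(\kappa)\to h(D)$ be induced by $1\mapsto t^3$. If $\iota(w)=0$ then $t^3\partial w=0$ in $D\otimes L$, so $w=\nu(\lambda)$ for some $\lambda\in L$. Then $t^3\lambda\in tD\otimes\omega$. Hence $\ker\iota\subseteq K\nu(\omega)$, and this space is killed by $u_0$ and $u_1$.

Now let $y\in V\otimes h(\kappa)$ be homogeneous and lift to $h(X)$. By Lemma \ref{connect},
\[(U_0u_0+U_1u_1)y\in V\otimes\ker\iota.\]
Multiplying by $u_1$, and by $u_0$, gives $U_0\omega y=U_1\omega y=0$. Also $y$ lifts to $h(X/t^2X)$, and $E$ acts trivially on $X/t^2X$. So $\partial y$ is the reduction of an element of $V\otimes R/(t^2)\otimes L$ killed by $t\omega$, and hence has no component in $V\otimes1$. It follows that $\omega y\in V\otimes\nu(\omega)$. Altogether $\omega y\in V^\g\otimes\nu(\omega)$.

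Conversely, every element of $V^\g\otimes\nu(1)$ lifts, using the submodule $V^\g\otimes D$ of $X$. So (c) holds with $m=1$.
\end{proof}

In both ranks we have obtained the stable isomorphism $F(V)\otimes F(W)\cong F(V\otimes W)^{\oplus8}$.

\section{Arbitrary Groups}\label{general}

For odd $p$ we first remove the restriction to two generators. At the same time we gain a symmetry needed for induction. For a $KE$-module $M$ and $\lambda\in\F_p^\times$, let $M^\lambda$ denote its twist by the automorphism $g\mapsto g^\lambda$.

\begin{lem}\label{central}
Let $p$ be odd, $E=C_p\times C_p$ and $\alpha$ arbitrary. There is an assignment $F$ of $KE$-modules to $u(\fa_3)$-modules satisfying the hypotheses of Lemma \ref{stable}, such that $F(V)$ is periodic, has variety contained in $\{\alpha\}$, and satisfies $F(V)^\lambda\cong F(V)$ for all $\lambda$.
\end{lem}
\begin{proof}
Grade the free restricted Lie algebra on $U_0$ and $U_1$ by placing the generators in degree $1$, and put $d=2(p-1)\geq4$. By Witt's formula, the component of degree $d$ has dimension at least $3$. Factor out all higher degrees, and a subspace of codimension $3$ in degree $d$. This gives a finite-dimensional algebra $\fn$, generated by $U_0$ and $U_1$, whose top component is a central copy of $\fa_3$.

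The algebra $u(\fn)$ is free, of rank $q$ say, over its central subalgebra $u(\fa_3)$. So the coinduced module $\tilde V=\Hom_{u(\fa_3)}(u(\fn),V)$ restricts to $V^{\oplus q}$. The tensor identity and Frobenius reciprocity now give
\[\tilde V\otimes\tilde W\cong\widetilde{(V\otimes W)}^{\oplus q},\qquad\fix(\tilde V)=\fix(V).\]
Let $F_2$ be the assignment given by Proposition \ref{rank2} for $\fn$, and put $F(V)=F_2(\tilde V)$. Everything is now clear except the last assertion.

For an $\fn$-module $N$, let $N^\lambda$ be its twist by the automorphism $U_i\mapsto\lambda U_i$. This automorphism fixes $\fa_3$ pointwise, so $\tilde V^\lambda\cong\tilde V$. It suffices to prove that $F_2(N)^\lambda\cong F_2(N^\lambda)$. On $\PP$ there is an exact sequence
\[0\longrightarrow X_N\otimes_K\cO(-1)\xrightarrow{1\otimes(x_1-\alpha_1x_0)-t\otimes x_0}X_N\otimes_K\cO\longrightarrow X_N\longrightarrow0.\]
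By Proposition \ref{psi}, $\Psi(Z\otimes_RX_N)$ is the tensor product of the cones of
\[1\otimes(x_1-\alpha_1x_0)-t\otimes x_0:X_N\otimes\Omega^2K\to X_N\quad\text{and}\quad(x_1-\alpha_1x_0)u_0u_1:\Omega^4K\to K.\]
Twisting by $\lambda$ replaces $X_N$ by $X_{N^\lambda}$, and multiplies each $x_i$ and $u_i$ by $\lambda$. The two maps are thus replaced by non-zero multiples of the corresponding maps for $N^\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose an elementary abelian $p$-subgroup $E$ of $G$, of rank $2$ if $p$ is odd and of rank $3$ if $p=2$. The $\F_p$-span of the $x_i$ is the image of the Bockstein map on $H^1(E,\F_p)$, so $\operatorname{Aut}(E)$ acts linearly on $\PP$, with kernel the power maps. Since $K$ is infinite, we can choose $\alpha$ to lie on no $\F_p$-rational hyperplane and to be fixed only by the power maps.

If $p=2$, put $B=u(\g)$ and take $F$ from Proposition \ref{rank3}. If $p$ is odd, put $B=u(\fa_3)$ and take $F$ from Lemma \ref{central}. Lemma \ref{stable} gives an embedding of $B$ in $KE$, with data $e$, $c$, $\phi$ and $\tau$. We show that $\Ind_E^GF$ is an embedding of $B$ in $KG$.

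Let $y$ and $y'$ lie in the image of $\phi$. They have dimension zero, and are linear combinations of modules whose varieties lie in $\{\alpha\}$. The restriction of $y$ to a proper subgroup of $E$ is a multiple of the free module and has dimension zero, so it vanishes. Mackey's formula therefore reads
\[\Res_E\Ind^Gy=\sum_{g\in N_G(E)/E}{}^gy.\]
If $g$ acts on $E$ as a power map then ${}^gy=y$. Otherwise $g$ moves $\alpha$, so $y'\cdot{}^gy$ is a multiple of the free module, and is again zero. If $\ell$ is the number of cosets of the first kind, we obtain
\begin{equation}\label{mackey}
y'\cdot\Res_E\Ind^Gy=\ell\,y'y.
\end{equation}

By the tensor identity, $\phi_G=\ell^{-1}\Ind^G\phi$ is multiplicative. The idempotent $e_G=\phi_G(1)$ has dimension zero, so it kills $[KG]$, and $\Ind^GF(x)-c\ell\phi_G(x)$ is a multiple of $[KG]$. This proves (E1) and (E2), with constant $c\ell$. By (\ref{mackey}),
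\[\Ind^G(\tau e)\cdot\phi_G(x)=\Ind^G(\tau\phi(x)).\]
Induction preserves $\fix$, so (E3) holds as well.

For odd $p$, we precompose with the embedding of $u(\g)$ in $u(\fa_3)$ given by Proposition \ref{rank3} with $\varepsilon=0$. In either case the resulting modules are induced from periodic modules, and Lemma \ref{compose} completes the proof.
\end{proof}

For groups we use the familiar vector bundles on a union of lines that are defined by representations of the fundamental group of its dual graph.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, it suffices for the first assertion to embed $zA(\Gamma)[z]$ in $e_0A(\Lambda)$, where $\Lambda=u(\fa_3)$.

Let $i:C\to\PP=\PP^2$ be the inclusion of a union of $d$ distinct lines, no three of them concurrent. For large $d$ we may choose elements $\gamma_{jk}$, for $1\leq j<k\leq d$, that generate $\Gamma$ and satisfy $\gamma_{1k}=1$. Given a $K\Gamma$-module $V$, form a vector bundle $\cE_V$ on $C$ by taking the trivial bundle with fibre $V$ on each line, and gluing the $j$th to the $k$th by $\gamma_{jk}$. Maps between trivial bundles on a line are constant, so
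\[\Hom(\cE_V,\cE_W)=\Hom_\Gamma(V,W),\qquad\cE_V\otimes\cE_W\cong\cE_{V\otimes W}.\]
In particular, the sheaves $\cE_V(j)$, for $V$ indecomposable and $j\in\mathbb Z$, are indecomposable and pairwise non-isomorphic.

The complex $\mathbf Li^*i_*\cE_W$ has cohomology $\cE_W$ in degree $0$ and $\cE_W(-d)$ in degree $-1$. It splits, because $\Ext^2_C(\cE_W,\cE_W(-d))$ is the second cohomology group of a sheaf on a curve. Give $i_*\cE_V$ the trivial $\Lambda$-action, and put $\Theta(V)=\Psi(i_*\cE_V)$. The projection formula and Proposition \ref{psi} show that, in $e_0A(\Lambda)$,
\[\Theta(V)\Theta(W)=w\,\Theta(V\otimes W),\qquad\text{where }w=1+\Omega^{2d-1}K.\]
So $z^jV\mapsto w^{j-1}\Theta(V)$, for $j\geq1$, defines a multiplicative linear map. To prove it injective, it is enough to show that the classes $\Omega^l\Theta(V)$, for $l\in\mathbb Z$ and $V$ indecomposable, are linearly independent.

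Let $\mathcal F^j(M)$ be the sheaf on $\PP$ associated with the graded $S$-module $\bigoplus_nH^{2n+j}(\Lambda,M)$. It is additive in $M$ and vanishes on projective modules. By Proposition \ref{psi}(iii), $\mathcal F^j(\Omega^l\Theta(V))$ is the direct sum of $\binom3k$ copies of $i_*\cE_V((j-l-k)/2)$, over those $0\leq k\leq3$ with $k\equiv j-l\pmod2$. Suppose that there is a non-trivial linear relation, and let $j$ be the least value of $l$ that occurs in it. Apply $\mathcal F^j$. The untwisted sheaf $i_*\cE_V$ arises only from $\Omega^j\Theta(V)$, and with multiplicity one. This contradicts the Krull--Schmidt theorem for coherent sheaves \cite{atiyah}.

Finally, let $\psi:zA(\Gamma)[z]\to A(G)$ be the resulting injection, and put $y=\psi(z)$. Then $x\mapsto\psi(zx)/y$ is an algebra homomorphism from $A(\Gamma)$ to $A(G)[y^{-1}]$. It is injective because $y^j\psi(zx)=\psi(z^{j+1}x)$.
\end{proof}

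\section{Tensor Powers and Counter Machines}\label{machines}

In this section $K=\overline\F_p$. A \emph{two-counter machine} has a finite set of states, including an initial state $s_0$ and a halting state $s_\infty$. Each state $s\neq s_\infty$ carries one instruction, which refers to one of two counters with values in the non-negative integers. The instruction is either `increase the counter by one and go to $s'$', or `if the counter is zero go to $s'$; otherwise decrease it by one and go to $s''$'. It is undecidable whether such a machine halts when started with both counters zero \cite[Chapter 14]{minsky}.

We first simulate these machines using a single module for a Lie algebra. Let $\g_0$ be the product of four copies of $\fa_2$, and let $V$ be the outer tensor product of $\Omega^{-2}K$, $\Omega^2K$, $\Omega^{-2}K$ and $\Omega^2K$.

\begin{prop}\label{simulate}
From a two-counter machine one can compute $T\in A(\g_0)$ such that the machine halts if and only if $\fix(TV^n)\neq0$ for some $n\geq0$.
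\end{prop}
\begin{proof}
Let $S_a$ be the space of forms of degree $a$ in $x_0$ and $x_1$. Then $H^{2a+1}(\fa_2,K)=S_a\oplus S_a$, and by Tate duality $\hat H^{-2b-2}(\fa_2,K)=S_b^*\oplus S_b^*$. These identifications respect multiplication by $x_0$ and $x_1$.

For $a,b,a',b'\geq0$, consider the functor on $\g_0$-modules obtained by applying $\hat H^{2a+1}$, $\hat H^{-2b-2}$, $\hat H^{2a'+1}$ and $\hat H^{-2b'-2}$ successively, one for each factor of $\g_0$. Each step takes the homology of a complex given by matrices over $u(\fa_2)$, so the functor is finitely presented. Its value on $V^{\otimes n}$ is a sum of sixteen copies of
\begin{equation}\label{four}
S_{n+a}\otimes S_{n+b}^*\otimes S_{n+a'}\otimes S_{n+b'}^*.
\end{equation}
Multiplication by $x_0$ or $x_1$ in any factor is a natural transformation between such functors. We shall construct a space from the spaces (\ref{four}) and these maps, using only direct sums, kernels, images, sums, intersections and quotients, by a recipe independent of $n$. The same recipe then defines a finitely presented functor $\Phi$, and $\Phi(V^{\otimes n})$ is a sum of sixteen copies of our space. A presentation of $\Phi$ can be computed by linear algebra, so Lemma \ref{aus}(ii) supplies $T$.

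Give $S_a$ the basis $v_i=x_1^ix_0^{a-i}$, and $S_b^*$ the dual basis $w_j$. Then $x_0$ preserves subscripts, while $x_1v_i=v_{i+1}$ and $x_1w_j=w_{j-1}$; vectors with subscripts out of range are zero. Give $v_i\otimes w_j$ the weight $i-j$, and put
\[C=S_{n+1}\otimes S_{n+1}^*,\qquad C_1=S_n\otimes S_{n+2}^*.\]
The weight zero part of $C$ has basis $[i]=v_i\otimes w_i$, for $0\leq i\leq n+1$; these vectors represent the values of a counter. The maps $\lambda_0=x_0\otimes x_1$ and $\lambda_1=x_1\otimes x_0$ from $C_1$ to $C$ both raise weights by one. The weight $-1$ part of $C_1$ has basis $v_i\otimes w_{i+1}$, for $0\leq i\leq n$, and
\[\lambda_0(v_i\otimes w_{i+1})=[i],\qquad\lambda_1(v_i\otimes w_{i+1})=[i+1].\]
Let $C_0=S_{n+1}\otimes w_0$, which is the kernel of $1\otimes x_1$ on $C$. Its weight zero part is spanned by $[0]$. Let $C_0'$ be the intersection of $C_0$ with the image of $x_1\otimes1$; this is the sum of the other weight spaces of $C_0$.

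Let $Q$ be the vector space with basis the states. Define $\mathcal R\subseteq Q\otimes C\otimes C$ to be the sum of $s_\infty\otimes C\otimes C$ and the following subspaces, one for each instruction. For an increase of the first counter, take the image of
\[(s\otimes\lambda_0-s'\otimes\lambda_1)\otimes1:C_1\otimes C\longrightarrow Q\otimes C\otimes C.\]
For a test of the first counter, take the sum of $(s-s')\otimes C_0\otimes C$ and the image of $(s\otimes\lambda_1-s''\otimes\lambda_0)\otimes1$. For the second counter, interchange the two copies of $C$.

The subspace $\mathcal R$ is graded by the pair of weights. In weight $(0,0)$, the space $Q\otimes C\otimes C$ has as basis the configurations of the machine with both counters at most $n+1$. There $\mathcal R$ is spanned by the halting configurations and by the differences between a configuration and its successor, whenever both are in range. So the initial configuration lies in $\mathcal R$ exactly when it is joined to a halting configuration by steps within range, taken in either direction. As in Post's argument \cite{post}, backward steps can be discarded: each configuration has at most one successor, and halting configurations have none. Thus the initial configuration lies in $\mathcal R$ if and only if the machine halts without either counter exceeding $n+1$.

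Finally, put $\mathcal U=s_0\otimes C_0\otimes C_0$ and $\mathcal U'=s_0\otimes(C_0'\otimes C_0+C_0\otimes C_0')$. Our space is
\[\bigl(\mathcal U\cap(\mathcal R+\mathcal U')\bigr)/\mathcal U'.\]
The weight $(0,0)$ part of $\mathcal U$ is spanned by the initial configuration, and $\mathcal U'$ is the sum of the other weight spaces of $\mathcal U$. So our space is non-zero if and only if the initial configuration lies in $\mathcal R$. This happens for some $n$ if and only if the machine halts.
\end{proof}

To absorb $T$ into a pair of modules we use an element of square zero. It is the analogue for Lie algebras of the nilpotent combinations of projective modules for Taft algebras \cite{lz}. Let $\mathfrak b$ have basis $h,f$, with $[h,f]=f$, $h^{[p]}=h$ and $f^{[p]}=0$. For $\lambda\in\F_p$, let $P_\lambda$ be the module coinduced from the character $\lambda$ of $Kh$. Each weight of $h$ occurs once in $P_\lambda$, so the tensor identity gives $P_\lambda\otimes P_{\lambda'}\cong\bigoplus_{\mu\in\F_p}P_\mu$. Hence $\eta=P_0-P_1$ satisfies
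\[\eta P_0=\eta P_1=0,\qquad\fix(\eta)=1.\]

\begin{proof}[Proof of Theorem \ref{C}]
Apply Theorem \ref{A} to $\g=\g_0\times\mathfrak b$, regarding modules for either factor as $\g$-modules. The data $e$, $c$ and $\tau$ do not depend on any machine. The assignment $F$ is computable, being composed of finite resolutions, tensor products, cones, induction, coinduction and the removal of projective summands.

Given a machine, compute $T$ as in Proposition \ref{simulate}. Then compute an integer $k>0$ and $KG$-modules $Y_0$ and $Y_1$ such that $Y_0-Y_1=k\tau\phi(T)$. Define $KG$-modules
\[M=F(V)+F(P_0)Y_0+F(P_1)Y_1,\qquad N=F(V)+F(P_1)Y_0+F(P_0)Y_1.\]
Since $\phi(T)=e\phi(T)$ and $eF(x)=c\phi(x)$, their difference is $\delta=kc\,\tau\phi(T\eta)$. This element kills $F(P_0)$ and $F(P_1)$, so $\delta M=\delta N=c\,\delta\phi(V)$. Therefore
\[M^n-N^n=\delta\sum_{i=0}^{n-1}M^iN^{n-1-i}=nkc^n\,\tau\phi(T\eta V^{n-1}).\]
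The function $\fix$ is multiplicative on outer tensor products, so Theorem \ref{A}(iii) gives
\[\dim(M^{\otimes n})^G-\dim(N^{\otimes n})^G=nkc^n\fix(TV^{n-1}).\]
This vanishes for all $n\geq1$ if and only if the machine does not halt.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
If the Sylow $p$-subgroups are not cyclic then $(*)$ holds, and Theorems \ref{A} and \ref{C} apply. If they are cyclic then $A(G)$ has finite dimension, $d$ say, so it cannot contain the infinite-dimensional algebra $A(\fa_2)$. In this case $\fix(M^n)-\fix(N^n)$ satisfies a linear recurrence of order at most $2d$, and it suffices to test $n\leq2d$.
\end{proof}

\end{document}
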